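\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Hamiltonian structures of Lax hierarchies]{The Hamiltonian structures of \\ the supersymmetric Gelfand-Dickey, \\ Drinfeld-Sokolov and Manin-Radul hierarchies}
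\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the local Hamiltonian structures of the supersymmetric Gelfand-Dickey hierarchies of every order $N\geq 3$ and of the Drinfeld-Sokolov hierarchies of every affine type. Modulo brackets for which all the Hamiltonians are Casimirs, the supersymmetric hierarchy has two independent structures if $N$ is even and only one if $N$ is odd. The latter is the even bracket of Carpentier and Suh, and no supersymmetric Poisson vertex algebra in the usual sense can replace it. A Drinfeld-Sokolov hierarchy has two independent local structures if and only if its affine algebra is untwisted and its marked vertex is special. Finally, we show that the even flows of the Manin-Radul super KP hierarchy, written in gauge invariant variables, are bi-Hamiltonian for two local even brackets, and that no local supersymmetric bracket makes both its even and its odd flows Hamiltonian.
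\end{abstract}

\maketitle

\section{Introduction}

The Korteweg-de Vries equation is Hamiltonian in two different ways, and since Magri's paper \cite{Mag78} this has been one of the main explanations of its integrability. The same property holds for the Gelfand-Dickey hierarchies \cite{GD76}. Drinfeld and Sokolov \cite{DS85} attached a hierarchy to every affine Kac-Moody algebra with a marked vertex in its Dynkin diagram. Each of these is Hamiltonian for the bracket of a classical W-algebra, but a second local bracket was found only for an untwisted algebra and a special vertex, that is, a vertex with Kac label $1$. Hamiltonian reduction, $r$-matrices and Poisson vertex algebras (PVAs) \cite{BDSK09} are efficient tools for constructing brackets. They do not tell us whether all brackets have been found.

This question is more pressing in the supersymmetric (SUSY) theory, where even the parity of the bracket is in doubt. Let $D$ be an odd derivation and $\partial=D^2$. Manin and Radul \cite{MR85} built their super KP hierarchy on the odd operator
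\begin{equation}\label{eq:K}
K=D+u_1+u_2D^{-1}+u_3D^{-2}+\cdots,\qquad p(u_i)\equiv i \pmod 2,
\end{equation}
subject to $Du_1+2u_2=0$. It has even and odd flows,
\begin{equation}\label{eq:MR}
\partial_kK=-[(K^{2k})_-,K],\qquad d_kK=-[(K^{2k-1})_-,K],\qquad k\geq1 .
\end{equation}
A bi-Hamiltonian formalism was later developed for operators of even order \cite{OP91,FMR91}, but the Hamiltonian nature of \eqref{eq:MR} remained unclear; see \cite[Chapter 6]{Sta94}.

Carpentier and Suh \cite{CS24} studied the SUSY Gelfand-Dickey hierarchies
\begin{equation}\label{eq:GD}
\partial_kL=[(L^{2k/N})_+,L],\qquad L=D^N+u_1D^{N-1}+\dots+u_N,\qquad N\geq3 .
\end{equation}
They identified the algebra $\cW_N$ generated by $u_1,\dots,u_N$, with its quadratic bracket $\{\,\cdot\,{}_\chi\,\cdot\,\}^q$, with the principal SUSY W-algebra of $\mathfrak{gl}(n|n)$ or $\mathfrak{gl}(n+1|n)$. For even $N$ they showed that \eqref{eq:GD} is bi-Hamiltonian for this bracket and a linear one $\{\,\cdot\,{}_\chi\,\cdot\,\}^o$. Both are SUSY PVA brackets in the sense of \cite{HK07}; such brackets reverse parity and are called \emph{odd}. For odd $N$ the known conserved densities have the wrong parity. Extending an example of Popowicz \cite{Pop09}, they therefore introduced \emph{even} SUSY PVAs, and found one even bracket $\{\,\cdot\,{}_\chi\,\cdot\,\}^e$ for which \eqref{eq:GD} is Hamiltonian.

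This leaves several questions. Are even brackets unavoidable, or has an odd one been missed? Is the hierarchy of odd order bi-Hamiltonian? What happens for the Manin-Radul hierarchy itself? We answer these questions for local brackets, together with the analogous question for all Drinfeld-Sokolov hierarchies.

By a \emph{local bracket} we mean one given by a matrix differential operator whose coefficients are differential polynomials. Neither skew-symmetry nor the Jacobi identity is required. A flow \emph{preserves} a bracket if it is a derivation of it, as every Hamiltonian flow is. When $N$ is odd we define new generators $v_2,\dots,v_N$ by
\begin{equation}\label{eq:v}
L=\nabla^N+v_2\nabla^{N-2}+\dots+v_N,\qquad \nabla=D+u_1 .
\end{equation}

\begin{thm}[Theorem \ref{thm:GD}]\label{thm:1}
Consider a local bracket on $\cW_N$, of either parity, which is preserved by the flows $\partial_2$ and $\partial_3$.
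\begin{enumerate}[(1)]
\item If $N$ is odd, it agrees with a constant multiple of $\{\,\cdot\,{}_\chi\,\cdot\,\}^e$ on all pairs of the generators $u_1,v_2,\dots,v_N$ other than $(u_1,u_1)$. Here it suffices that $\partial_2$ preserves the bracket.
\item If $N$ is even, it is a linear combination of $\{\,\cdot\,{}_\chi\,\cdot\,\}^o$ and $\{\,\cdot\,{}_\chi\,\cdot\,\}^q$, plus a bracket for which all the Hamiltonians $\int\Res L^{2k/N}$ are Casimirs. This last bracket is determined by its values on $u_1$ and $u_2$.
\end{enumerate}
\end{thm}

The exception in (1) comes from gauge transformations and cannot be removed (Example \ref{ex:gauge}). Apart from it, the hierarchy of odd order has no second local bracket.

\begin{cor}\label{cor:1}
If $N$ is odd, there is no odd SUSY PVA structure on $\cW_N$ for which $\partial_2$ is Hamiltonian.
\end{cor}

The method is not specific to supersymmetry.

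\begin{thm}[Theorem \ref{thm:DS}]\label{thm:2}
The local brackets preserved by a Drinfeld-Sokolov hierarchy form a vector space of dimension $2$ if the affine algebra is untwisted and the marked vertex is special, and of dimension $1$ otherwise. It is spanned by the brackets of \cite{DS85}.
\end{thm}

Unlike its reductions of odd order, the Manin-Radul hierarchy does have a second bracket. Write $K=\nabla+\sum_{i\geq2}v_i\nabla^{1-i}$, and let $\cV_\infty$ be the differential algebra generated by the gauge invariant fields $v_i$. The algebra $\cM$ of Manin and Radul is obtained from $\cV_\infty$ by adjoining a single potential $u_1$, with $Du_1=-2v_2$. Let $h_k=\frac1{2k+1}\int\Res K^{2k+1}$.

\begin{thm}[Theorem \ref{thm:MRbi}]\label{thm:3}
There are two compatible local even SUSY PVA brackets on $\cV_\infty$ such that $\partial_k=\{h_k,\cdot\,\}_1=\{h_{k-1},\cdot\,\}_3$ for all $k\geq1$.
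\end{thm}

\begin{thm}[Theorem \ref{thm:MRcons} and Corollary \ref{cor:MR}]\label{thm:4}
The conserved functionals of $\partial_2$ on $\cM$ are spanned by $\int 1$, $\int u_1$ and the $h_k$. Consequently, on both $\cM$ and $\cV_\infty$, no odd SUSY PVA bracket makes all the $\partial_k$ Hamiltonian, and no even one makes all the $\partial_k$ and $d_k$ Hamiltonian.
\end{thm}

Theorems \ref{thm:1} and \ref{thm:2} follow from one rigidity statement, Theorem \ref{thm:rigid}. A Lax pair with values in a Lie superalgebra $\q$ produces solutions of the adjoint linearized equations, the classical squared eigenfunctions. We show that the way an invariant bracket acts on them commutes with the adjoint action. By Schur's lemma it is then given by a scalar function of the spectral parameter, and locality leaves at most two possible monomials. For \eqref{eq:GD} the algebra $\q$ is $\mathfrak{gl}(n|n)$ if $N=2n$, and it is the queer superalgebra $\q(N)$, whose invariant form is odd, if $N$ is odd.

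Several tools are borrowed. The symbolic representation is due to Gelfand and Dickey \cite{GD75} and was developed for classification problems in \cite{SW98,MN02}. The use of resonances between plane waves goes back to Zakharov and Schulman \cite{ZS80}, and the residue in Lemma \ref{lem:residue} plays the role of an alien derivative \cite{Eca81}. The second bracket of Theorem \ref{thm:3} is an analogue of the cubic $r$-matrix bracket of \cite{LP89,OR89}. Nonlocal brackets, such as the one in \cite{Pop09}, are outside the scope of the paper.

\section{Invariant brackets and Lax pairs}\label{sec:prelim}

We work over $\C$ and use the usual sign rule for superspaces. Commutators are supercommutators.

\subsection{Invariant brackets}
Let $U$ be a finite-dimensional superspace, $E=U^*$, and let $\cP$ be the algebra of differential polynomials on $U$ with respect to an even derivation $\partial$. It is graded by polynomial degree. A superscript $0$ always denotes the part of degree zero, obtained by setting all fields to zero. If $\cA$ is a differential algebra over $\cP$, we call the elements of $E\otimes\cA$ \emph{vectors} and those of $U\otimes \cA$ \emph{covectors}. The derivative of $a\in\cP$ in the direction of a vector $v$ is written $a'(v)$.

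We fix commuting even derivations $\partial_k$ of $\cP$, called flows, which commute with $\partial$ and preserve the ideal of elements of positive degree. They are labelled by positive integers $k$, possibly with repetitions. The linearization of $\partial_k$ is the matrix differential operator $\ell_k(v)=(\partial_ku)'(v)$, where $u$ is the vector of generators. The linearized equations and their adjoints are
\begin{equation}\label{eq:lin}
\partial_kv=\ell_k(v),\qquad\qquad \partial_k\xi=-\ell_k^*(\xi).
\end{equation}

\begin{defn}
A local bracket is a matrix differential operator $P$ from covectors to vectors, even or odd, with coefficients in $\cP$. It is invariant if $\partial_k(P)=\ell_kP+P\ell_k^*$ for all $k$.
\end{defn}

An invariant bracket maps solutions of the second system in \eqref{eq:lin} to solutions of the first. If $P$ is the Hamiltonian operator of a PVA, invariance says that $\partial_k$ is a derivation of the $\lambda$-bracket, and this holds for Hamiltonian flows by the Jacobi identity. The SUSY case is included. Indeed, $\cW_N$ is freely generated by the $u_i$ and $Du_i$ as a $\partial$-algebra, and an odd or even $\chi$-bracket becomes a local bracket when written in these components.

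\subsection{Symbols}
The symbolic representation replaces a derivative acting on the $i$-th factor of a monomial by a variable $\mu_i$. It identifies the part of degree $d$ of $\cP$ with the coinvariants $(\C[\mu_1,\dots,\mu_d]\otimes U^{\otimes d})_{S_d}$, and embeds $\cP$ in the algebra
\begin{equation}
\widehat\cP=\prod_{d\geq0}\big(\C(\mu_1,\dots,\mu_d)\otimes U^{\otimes d}\big)_{S_d}.
\end{equation}
The derivation $\partial$ acts by $|\mu|=\mu_1+\dots+\mu_d$. The flows extend to $\widehat\cP$, since they act on symbols by substituting sums of new variables for one $\mu_i$ and multiplying by polynomials.

We make the following assumption on the symbols $\ell_k^0(\mu)\in\operatorname{End}E$.
\begin{enumerate}
\item[(D)] There are finitely many distinct sequences $c_s=(c_{s,k})_k$ and, for each $\mu\neq0$, a decomposition $E=\bigoplus_sE_s(\mu)$ such that $\ell_k^0(\mu)$ acts on $E_s(\mu)$ by $c_{s,k}\mu^k$. The sequence $c_0$ is zero. For each $s\neq0$ there is $k\geq2$ with $c_{s,k}\neq0$.
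\end{enumerate}
The space $E_0(\mu)$ may be zero. The projections onto the $E_s(\mu)$ are Laurent polynomials in $\mu$.

The part of degree $d$ of a local bracket has a symbol with values in $E\otimes E\otimes U^{\otimes d}$, polynomial in $\lambda,\mu_1,\dots,\mu_d$. We decompose its first factor into the spaces $E_s(\lambda+|\mu|)$ and its second factor into the spaces $E_t(-\lambda)$. The \emph{lowest part} of a nonzero operator is its nonzero homogeneous part of smallest degree.

\begin{lem}\label{lem:lowest}
Let $\tilde\ell_k$ be matrix differential operators over $\cP$, acting on a space $\tilde E$ and satisfying \textup{(D)}. Let $Q$ be a matrix differential operator with $\partial_k(Q)=\tilde\ell_kQ+Q\ell_k^*$ for all $k$. If the lowest part of $Q$ has degree $d\geq1$, its symbol lies in $\tilde E_0\otimes E_0\otimes U^{\otimes d}$.
\end{lem}
\begin{proof}
In degree $d$ the equation says that the component of the symbol with indices $s,t,s_1,\dots,s_d$ is annihilated by
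\[
\tilde c_{s,k}(\lambda+|\mu|)^k+c_{t,k}(-\lambda)^k-\textstyle\sum_ic_{s_i,k}\mu_i^k
\]
for all $k$. If $s\neq0$, the coefficient of $\lambda^{k-1}\mu_1$ in this polynomial is nonzero for some $k\geq2$. If $s=0$ and $t\neq0$, the coefficient of $\lambda^k$ is nonzero for some $k$.
\end{proof}

\subsection{Lax pairs}
Let $\q$ be a finite-dimensional Lie superalgebra with a nondegenerate invariant form $(\,\cdot\,|\,\cdot\,)$, which may be even or odd. A \emph{Lax pair} consists of even elements $A,B_k\in\q\otimes\cP$ such that $[\partial-A,\partial_k-B_k]=0$. For the moment the spectral parameter is a fixed number and does not appear in the notation.

We call $M\in\q\otimes\cA$ \emph{horizontal} if $\partial M=[A,M]$, and \emph{flat} if in addition $\partial_kM=[B_k,M]$ for all $k$. The covector $\xi(M)$ is defined by
\begin{equation}\label{eq:xi}
\langle v,\xi(M)\rangle\equiv(A'(v)\,|\,M)
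\end{equation}
modulo total derivatives, where $v$ is a vector of new differential indeterminates.

\begin{lem}\label{lem:flat}
If $M$ is flat, then $\xi(M)$ solves the adjoint linearized equations.
\end{lem}
\begin{proof}
Put $\partial_kv=\ell_k(v)$. Linearizing the zero curvature equation gives $(\partial_k-\ad B_k)A'(v)=(\partial-\ad A)B_k'(v)$. Hence $\partial_k(A'(v)|M)=\partial(B'_k(v)|M)$, and so $\langle v,\partial_k\xi(M)+\ell_k^*\xi(M)\rangle\equiv0$.
\end{proof}

Let $P$ be a local bracket. Eliminating the derivatives of $M$ by means of $\partial M=[A,M]$, we obtain a $\cP$-\emph{linear} map $\Phi_P:\q\otimes\cP\to E\otimes\cP$ such that
\begin{equation}
P\,\xi(M)=\Phi_P(M)\qquad\text{for all horizontal }M .
\end{equation}

The elements $A^0,B_k^0$ will be assumed to commute and to be $\ad$-diagonalizable. Thus $\q=\q_0\oplus\bigoplus_\alpha\q_\alpha$, where $\ad A^0$ and $\ad B_k^0$ vanish on $\q_0$ and act on the root space $\q_\alpha$ by scalars $\lambda_\alpha$ and $\Omega_{\alpha,k}$. Let $e^\alpha$ be a symbol with $\partial e^\alpha=\lambda_\alpha e^\alpha$ and $\partial_ke^\alpha=\Omega_{\alpha,k}e^\alpha$. For $M\in\q_\alpha$ the section $e^\alpha M$ is flat when all fields are zero. If $P$ is invariant, Lemma \ref{lem:flat} therefore gives
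\begin{equation}\label{eq:eigen}
\ell_k^0(\lambda_\alpha)\,\Phi_P^0(M)=\Omega_{\alpha,k}\,\Phi^0_P(M),\qquad M\in\q_\alpha .
\end{equation}
Let $\q'$ be the subalgebra generated by the root spaces. It is an ideal of $\q$.

\begin{defn}
Let $P_0$ be an invariant bracket. A Lax pair as above is regular for $P_0$ if
\begin{enumerate}
\item[\textup{(R1)}] $\lambda_\alpha\neq0$ for every root $\alpha$;
\item[\textup{(R2)}] $\Phi^0_{P_0}$ maps each $\q_\alpha$ isomorphically onto a space $E_s(\lambda_\alpha)$ with $s\neq0$;
\item[\textup{(R3)}] the center $Z$ of $\q'$ lies in $\q_0$, and $\q'/Z$ is simple.
\end{enumerate}
\end{defn}

\section{Rigidity of invariant brackets}\label{sec:rigid}

In this section we assume (D), and we fix a Lax pair which is regular for $P_0$ and another invariant bracket $P$. We write $\Phi=\Phi_P$ and $\Psi=\Phi_{P_0}$, as well as $a=\ad A$ and $b_k=\ad B_k$.

\begin{lem}\label{lem:g}
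There is a unique even $g\in\operatorname{End}\q\otimes\widehat\cP$ with $g^0=1$ and $\partial g=ag-ga^0$. It satisfies $\partial_kg=b_kg-gb_k^0$ and restricts to an automorphism of $\q'\otimes\widehat\cP$. For each $\nu\in\C$ its symbols have at most simple poles along the hyperplanes $\mu_i=\nu$.
\end{lem}
\begin{proof}
Denote homogeneous parts by subscripts. The equation reads
\begin{equation}\label{eq:rec}
(|\mu|-\ad a^0)\,g_d=\sum_{j=1}^da_j\,g_{d-j}.
\end{equation}
For $d\geq1$ the operator on the left is invertible over $\C(\mu_1,\dots,\mu_d)$. This gives existence and uniqueness, and shows that $g$ preserves the ideal $\q'$. Since $\ad a^0$ is diagonalizable, the inverse has simple poles along finitely many hyperplanes $|\mu|=\text{const}$. These are of the form $\mu_i=\nu$ only for $d=1$, so the claim about poles follows by induction. Finally, by the zero curvature equation, $\partial_kg-b_kg+gb_k^0$ solves the same linear equation as $g$. It has no constant term, so it vanishes.
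\end{proof}

Consider the subspace
\begin{equation}
\Gamma=\{(M,M')\in\q\oplus\q\ |\ \Phi(gM)=\Psi(gM')\}.
\end{equation}
If $P$ and $P_0$ have opposite parities, we reverse the parity of the second summand.

\begin{lem}\label{lem:graph}
For every $M\in\q_\alpha$ there is a unique $c(M)\in\q_\alpha$ such that $(M,c(M))\in\Gamma$.
\end{lem}
\begin{proof}
By \eqref{eq:eigen} and (R2) there is a unique $c(M)\in\q_\alpha$ with $\Phi^0(M)=\Psi^0(c(M))$. The sections $e^\alpha gM$ and $e^\alpha g\,c(M)$ are flat by Lemma \ref{lem:g}. Hence $e^\alpha v$ solves the linearized equations, where $v=\Phi(gM)-\Psi(g\,c(M))$. Suppose that $v\neq0$. Its lowest part has degree $d\geq1$, and some nonzero component of its symbol is annihilated by
\[
\Omega_{\alpha,k}+\textstyle\sum_ic_{s_i,k}\mu_i^k-c_{s,k}(\lambda_\alpha+|\mu|)^k
\]
for all $k$. If $s\neq0$, choose $k\geq2$ with $c_{s,k}\neq0$; the coefficient of $\mu_1$ is then nonzero by (R1). If $s=0$, the constant term $\Omega_{\alpha,k}$ is nonzero for some $k$ by (R2). Both cases are impossible.
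\end{proof}

The next lemma is the step where the polynomiality of $P$ is used in an essential way.

\begin{lem}\label{lem:residue}
The space $\Gamma$ is stable under the diagonal adjoint action of $\q'$.
\end{lem}
\begin{proof}
Fix $\nu\neq0$ and a homogeneous $v\in E$. The elements of $\widehat\cP$ with at most simple poles along all the hyperplanes $\mu_i=\nu$ form a subalgebra stable under $\partial$. On this subalgebra we define
\[
\rho(f\otimes x_1\otimes\dots\otimes x_d)=\sum_{i=1}^d\pm\langle v,x_i\rangle\,\res_{\mu_i=\nu}f\otimes x_1\otimes\dots\widehat{x_i}\dots\otimes x_d ,
\]
with signs given by the sign rule. Then $\rho$ is a derivation, $\rho(\cP)=0$ and $\rho\,\partial=(\partial+\nu)\rho$. Applying it to the equation for $g$ we find
\begin{equation}\label{eq:rho}
(\partial+\nu)\rho(g)=a\,\rho(g)-\rho(g)\,a^0 .
\end{equation}
Let $A_1(\mu):E\to\q$ be the symbol of $(A')^0$, and let $y_v$ be the component of $A_1(\nu)v$ in the eigenspace $\q^\nu=\ker(a^0-\nu)$. By \eqref{eq:rec} with $d=1$, the constant term of $\rho(g)$ is $\ad y_v$. The product $g\ad y_v$ also solves \eqref{eq:rho}, and a solution is determined by its constant term as in Lemma \ref{lem:g}. Therefore
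\[
\rho(g)=g\,\ad y_v .
\]
The coefficients of $\Phi$ and $\Psi$ lie in $\cP$, so they are killed by $\rho$. Applying $\rho$ to the identity $\Phi(gM)=\Psi(gM')$ shows that $\Gamma$ is stable under $y_v$.

It remains to check that the $y_v$ span $\q^\nu$. If not, some nonzero $M\in\q^{-\nu}$ is orthogonal to $A_1(\nu)E$. By \eqref{eq:xi}, the covector of $e^{-\nu x}M$ then vanishes at zero fields, so $\Psi^0(M)=0$. But $\Psi^0$ is injective on $\q^{-\nu}$, because it is injective on each root space and sends distinct ones to distinct eigenspaces \eqref{eq:eigen}.
\end{proof}

\begin{thm}\label{thm:rigid}
There is a unique $\varphi\in\C$ such that $P\,\xi(M)=\varphi\,P_0\,\xi(M)$ for every horizontal section $M$ with values in $\q'$. If $P$ and $P_0$ have opposite parities, then $\varphi=0$.
\end{thm}
\begin{proof}
Let $\Gamma'\subset\Gamma$ be the $\q'$-submodule generated by the pairs $(M,c(M))$, and let $\bar\Gamma$ be its image in $\bar\q\oplus\bar\q$, where $\bar\q=\q'/Z$. It projects onto the first summand. Suppose that it meets the second summand. Then it contains it by (R3), and so $\Gamma'$ contains $0\oplus[\q',\q']$. Since $[\q',\q']$ contains the root spaces, this contradicts the uniqueness in Lemma \ref{lem:graph}.

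Thus $\bar\Gamma$ is the graph of an even or odd endomorphism of the adjoint module $\bar\q$. Any two such endomorphisms $f_1,f_2$ supercommute, since $f_1f_2[x,y]=\pm[f_1x,f_2y]$ and $\bar\q$ is perfect. An odd one therefore has square zero, and vanishes by simplicity. An even one is a scalar $\varphi$ by Schur's lemma. As $Z\subset\q_0$, we get $c(M)=\varphi M$ on every root space, and hence $\Gamma'=\{(M,\varphi M)\,|\,M\in\q'\}$. So $(\Phi-\varphi\Psi)g$ vanishes on $\q'$. By Lemma \ref{lem:g}, so does $\Phi-\varphi\Psi$. Uniqueness of $\varphi$ follows from (R2).
\end{proof}

In applications we have a regular Lax pair for every $z\in\C^\times$, and hence a function $\varphi(z)$, which we call the \emph{multiplier} of $P$. We call the family \emph{complete} if every $E_s(\mu)$ with $s\neq0$ and $\mu\neq0$ occurs in (R2) for some $z$.

\begin{prop}\label{prop:zero}
Suppose that the family is complete and that $P\neq0$ has multiplier zero. Then the symbol of the lowest part of $P$ lies in $E_0\otimes E_0\otimes U^{\otimes d}$. In particular, if $E_0=0$, an invariant bracket is determined by its multiplier.
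\end{prop}
\begin{proof}
For $d\geq1$ this is Lemma \ref{lem:lowest}. Let $d=0$ and fix $\mu\neq0$. For each $s\neq0$ choose a root space mapping onto $E_s(\mu)$. At zero fields, the corresponding covectors form a space of dimension $\dim E_s(\mu)$ on which the symbol of $-(\ell_k^0)^*$ acts by $c_{s,k}\mu^k$. By counting dimensions, these spaces add up to the sum of all joint eigenspaces other than the joint kernel. The matrix $P^0(\mu)$ kills them, and by invariance it maps the joint kernel into $E_0(\mu)$.
\end{proof}

\section{SUSY Gelfand-Dickey hierarchies}\label{sec:GD}

\subsection{The known brackets}
We put
\[
(T,m)=(L,\,N/2)\ \text{ if $N$ is even},\qquad (T,m)=(L^2,\,N)\ \text{ if $N$ is odd},
\]
and $\Lambda=T^{1/m}=D^2+\cdots$, so that $\partial_kL=[L,(\Lambda^k)_-]$. The residue $\Res$ is the coefficient of $D^{-1}$, the symbol $\int$ is the class modulo the image of $D$, and $\Tr=\int\Res$ vanishes on commutators. A pseudo-differential operator $X$ defines the covector $\delta L\mapsto\Tr(\delta L\,X)$, which depends only on the coefficients of $D^{-1},\dots,D^{-N}$ in $X$. After adjoining odd constants we may take $X$ even. Up to overall signs, the brackets of \cite{CS24} are then
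\begin{equation}
P_0(X)=[L,X_-]_+,\qquad P_1(X)=(LX)_+L-L(XL)_+ .
\end{equation}
We use the following results of that paper. For odd $N$, the operator $P_0$ defines the even SUSY PVA bracket $\{\,\cdot\,{}_\chi\,\cdot\,\}^e$. For even $N$, the operators $P_0$ and $P_1$ define the odd SUSY PVA brackets $\{\,\cdot\,{}_\chi\,\cdot\,\}^o$ and $\{\,\cdot\,{}_\chi\,\cdot\,\}^q$. In each of these three cases the flows are Hamiltonian, and the gradients of the Hamiltonians are multiples of the operators $(\Lambda^k)_-$.

\subsection{Lax pairs with values in $\mathfrak{gl}(m|m)$ and $\q(N)$}
Let $\theta$ be an odd variable. The substitution $u\mapsto u+\theta Du$, $D\mapsto\partial_\theta+\theta\partial$ turns an operator in $D$ into an operator in $\partial$ whose coefficients are matrices acting on $\C[\theta]=\C^{1|1}$. Since $D^{-1}=\theta+\partial_\theta\partial^{-1}$, the supertrace of the coefficient of $\partial^{-1}$ is $\pm D\Res$. So $\Tr$ becomes the usual trace of matrix pseudo-differential operators.

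Fix $z\neq0$ and let $F=T-z$. It has order $m$ in $\partial$, and its leading coefficient $\kappa$ is $1$ for odd $N$ and $1+u_1\theta$ for even $N$. Writing the compatible equations
\[
F\psi=0,\qquad \partial_k\psi=(\Lambda^k)_+\psi
\]
as a first order system for $(\psi,\partial\psi,\dots,\partial^{m-1}\psi)$, we get a Lax pair with values in $\mathfrak{gl}(m|m)$. For even $N$ we take $\q=\mathfrak{gl}(m|m)$ with the form $\str(xy)$.

For odd $N$ the odd operator $L$ acts on the solutions. We use instead the unknowns $D^i\psi|_{\theta=0}$ and $D^iL\psi|_{\theta=0}$, $0\leq i<N$, which are related to the previous ones by a unitriangular matrix. Now $L$ acts by the constant odd matrix $J=\left(\begin{smallmatrix}0&1\\ z&0\end{smallmatrix}\right)$. Hence the Lax pair takes values in the supercommutant $\q\simeq\q(N)$ of $J$, on which $\str(Jxy)$ is a nondegenerate odd invariant form.

\begin{lem}\label{lem:scalar}
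Horizontal sections $M$ of $\q$ correspond bijectively to operators $X=X_-$ such that $FX$, $XF$ and $[L,X]$ are differential operators. Up to a nonzero factor depending only on $z$, the covector $\xi(M)$ is the one defined by $X$. Moreover
\begin{equation}\label{eq:P0P1}
P_0(X)=[L,X],\qquad\text{and for even $N$}\qquad P_1(X)=z[L,X].
\end{equation}
\end{lem}
\begin{proof}
A horizontal section of $\mathfrak{gl}(m|m)$ is a transformation $\psi\mapsto Y\psi$ of solutions, where $Y$ is a differential operator, taken modulo left multiples of $F$, such that $FY$ is a left multiple of $F$. Equivalently, it is the class of $X=YF^{-1}$ modulo differential operators, where $FX$ and $XF$ are differential. For even $N$ this implies that $[L,X]$ is differential. For odd $N$ the latter condition says that $M$ supercommutes with $J$.

If $F$ is monic and $A$ is its companion matrix, only the last block row of $A$ varies. The last diagonal block of $\delta A\,M$ is then minus the coefficient of $\partial^{m-1}$ in the remainder of $\delta F\,Y$ upon right division by $F$. This is the coefficient of $\partial^{-1}$ in $-\delta F\,X$. Hence, modulo total derivatives and up to sign,
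\begin{equation}\label{eq:trace}
\str(\delta A\,M)\equiv\Tr(\delta F\,X).
\end{equation}
Neither side changes if we replace $F$ by $\kappa^{-1}F$ or change the unknowns. This identifies $\xi(M)$ for even $N$. For odd $N$ we apply \eqref{eq:trace} to the section $MJ$, which corresponds to $XL$, and find $\Tr\big((\delta L\,L+L\,\delta L)XL\big)=2z\Tr(\delta L\,X)$.

The first formula in \eqref{eq:P0P1} is clear. The second follows from $(LX)_-=(XL)_-=zX$.
\end{proof}

\begin{lem}\label{lem:regular}
Condition \textup{(D)} holds, and the above Lax pairs form a complete family which is regular for $P_0$. This remains true if we keep only the flows $\partial_2,\partial_3$, or only $\partial_2$ when $N$ is odd. The space $E_0(\mu)$ has dimension $2$ for odd $N$ and $4$ for even $N$, and its elements are determined by their components along $u_1,u_2,Du_1,Du_2$.
\end{lem}
\begin{proof}
At zero fields the solution space is the sum of the spaces $e^{px}\C^{1|1}$ with $p^m=z$, on which $A^0$ and $B_k^0$ act by $p$ and $p^k$. So the roots are the pairs $\alpha=(p,q)$ of distinct $m$-th roots of $z$, with $\lambda_\alpha=p-q$ and $\Omega_{\alpha,k}=p^k-q^k$. They are distinguished by $\lambda_\alpha$ and $\Omega_{\alpha,2}$. The root spaces have dimension $4$ for even $N$ and $2$ for odd $N$. This proves (R1). The ideal $\q'$ is $\mathfrak{sl}(m|m)$ or $\mathfrak{sq}(N)$. Its center consists of the scalars, and the quotient is simple because $m\geq2$, respectively $N\geq3$ \cite{Kac77}. This proves (R3).

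Let $M\in\q_\alpha$, and let $X$ correspond to $e^\alpha M$ at zero fields. If $[D^N,X]=0$, then $[\partial^m,X]=0$. The coefficients of $X$ are proportional to $e^{\lambda_\alpha x}$, so the leading one vanishes and $X=0$. Thus $\Phi_{P_0}^0$ is injective on $\q_\alpha$. Given $\mu\neq0$ and an $m$-th root of unity $\omega\neq1$, take $p=\mu/(1-\omega)$, $q=\omega p$ and $z=p^m$. By \eqref{eq:eigen}, the image $E_\omega(\mu)$ of $\q_\alpha$ consists of eigenvectors of $\ell_k^0(\mu)$ with eigenvalue $c_{\omega,k}\mu^k$, where
\[
c_{\omega,k}=\frac{1-\omega^k}{(1-\omega)^k},\qquad c_{\omega,1}=1,\qquad c_{\omega,2}=\frac{1+\omega}{1-\omega}.
\]
The numbers $c_{\omega,2}$ are distinct. They are nonzero unless $\omega=-1$, and $c_{-1,3}\neq0$. The sum $E'$ of the $E_\omega(\mu)$ is therefore direct. Since $\dim E=2N$, it has codimension $2$ for odd $N$ and $4$ for even $N$.

The linear part of $\partial_kT=[T,(\Lambda^k)_-]$ has order at most $2m-3$ in $D$. For even $N$ this says that $\partial_ku_1$ and $\partial_ku_2$ have no linear part. For odd $N$ it says the same about $\partial_kw$, where $w=Du_1+2u_2$ is the coefficient of $D^{2N-2}$ in $L^2$. So the images of all the $\ell_k^0(\mu)$ lie in the common kernel of $u_1,u_2,Du_1,Du_2$, respectively of $w,Dw$. This kernel contains $E'$, and equals it by dimension. We conclude that $E=E'\oplus E_0(\mu)$, where $E_0(\mu)=\ker\ell_1^0(\mu)$ is killed by all the $\ell_k^0(\mu)$. All the assertions follow.
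\end{proof}

\subsection{Classification}
\begin{prop}\label{prop:mult}
Let $P$ be a local bracket preserved by $\partial_2$, and also by $\partial_3$ if $N$ is even. Its multiplier is a constant if $N$ is odd, and a polynomial of degree at most $1$ if $N$ is even.
\end{prop}
\begin{proof}
Give $D$ weight $1$ and $u_i$ weight $i$, so that $z$ has weight $2m$. The flows are homogeneous, so we may assume that $P$ is homogeneous, with weight exceeding that of $P_0$ by $e$. Rescaling gives $\varphi(s^{2m}z)=s^e\varphi(z)$ for all $s\in\C^\times$. If $\varphi\neq0$, it follows that $\varphi=cz^j$ with $c\neq0$, $j\in\mathbb Z$ and $e=2mj$.

The entry of $P_0$ indexed by two generators of weights $i,i'\leq N+1$ has weight $i+i'-2-N$. Suppose that $j<0$. Then the entries of $P$ have weight at most $N-2m$. For odd $N$ this forces $P=0$. For even $N$ only the diagonal entry indexed by $Du_N$ can be nonzero, whereas $\Phi_P^0$ is injective on a root space of dimension $4$. Hence $j\geq0$.

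For the upper bound, note that the identity $\Phi_P=cz^j\Phi_{P_0}$ on $\q'$ is an identity of Laurent polynomials in $z$. We may therefore take $z=p^m$ with $p$ an indeterminate. Consider the resolvent
\[
X=\sum_{k\in\mathbb Z}(\Lambda^k)_-\,p^{-k},
\]
whose coefficients lie in $\cW_N(\!(p^{-1})\!)$. It satisfies the conditions of Lemma \ref{lem:scalar}. The corresponding section $M$ has values in $\q'$. Indeed, $\str M$, respectively $\str(JM)$, is killed by $\partial$ and can be computed at zero fields. There $M$ acts by a scalar on each $e^{px}\C^{1|1}$, so both traces vanish. Comparing coefficients in $P(X)=cz^j[L,X]$ we get
\begin{equation}\label{eq:Lenard}
P\big((\Lambda^k)_-\big)=c\,[L,(\Lambda^{k+jm})_-],\qquad k\in\mathbb Z .
\end{equation}
For $k=1-jm$ the right side is $c\,\partial_1L\neq0$. The left side vanishes if $2k<-N$. Therefore $jm\leq1+N/2$, which gives $j\leq0$ for odd $N$ and $j\leq1$ for even $N$.
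\end{proof}

For odd $N$, let $\cV_N\subset\cW_N$ be the differential subalgebra generated by the $v_i$ of \eqref{eq:v}. Let $f$ be a new even differential indeterminate killed by the flows. The substitution $L\mapsto e^{-f}Le^f$ sends $u_1$ to $u_1+Df$ and fixes the $v_i$. It commutes with the flows, because conjugation by a function respects the decomposition $X=X_++X_-$. Hence the flows preserve $\cV_N$, and $\partial_ku_1\in\cV_N$. At zero fields we see that the vectors $[D^N,f]$ are killed by all the $\ell_k^0$. By dimension they make up $E_0(\mu)$.

\begin{thm}\label{thm:GD}
Let $P$ be as in Proposition \ref{prop:mult}.
\begin{enumerate}[(1)]
\item If $N$ is odd, there is $c\in\C$ such that $\cV_N$ is central for the bracket $P-cP_0$, on both sides. If $P$ and $P_0$ have opposite parities, then $c=0$.
\item If $N$ is even, there are unique $c_0,c_1\in\C$ such that $Q=P-c_0P_0-c_1P_1$ kills all the $(\Lambda^k)_-$. If the brackets of $u_1$ and $u_2$ with each other and with themselves vanish for $Q$, then $Q=0$.
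\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{prop:mult} and \eqref{eq:P0P1}, subtracting a unique combination of the known brackets leaves an invariant bracket $Q$ with multiplier zero. The claim about parity is part of Theorem \ref{thm:rigid}.

(1) Let $\pi$ be the linearization of the map $(u_i)\mapsto(v_i)$, and let $\tilde\ell_2$ be the linearization of $\partial_2$ on $\cV_N$. By the chain rule, $\partial_2(\pi Q)=\tilde\ell_2\,\pi Q+\pi Q\,\ell_2^*$. The kernel of $\pi^0(\mu)$ is $E_0(\mu)$. So $\tilde\ell_2$ satisfies (D) with $\tilde E_0=0$, and $\pi^0Q^0=0$ by Proposition \ref{prop:zero}. Lemma \ref{lem:lowest} now gives $\pi Q=0$. The adjoint $Q^*$ is also invariant with constant term in $E_0\otimes E_0$, so $\pi Q^*=0$ in the same way.

(2) By \eqref{eq:Lenard}, an invariant bracket kills all the $(\Lambda^k)_-$ if and only if its multiplier is zero. The last claim follows from Proposition \ref{prop:zero} and the description of $E_0(\mu)$ in Lemma \ref{lem:regular}.
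\end{proof}

This proves Theorem \ref{thm:1}. If $N$ is odd and $\partial_2$ is Hamiltonian for an odd SUSY PVA bracket, then $\cV_N$ is central, so $\partial_2$ vanishes on $\cV_N$. This is false because $c_{\omega,2}\neq0$, and Corollary \ref{cor:1} follows.

\begin{example}\label{ex:gauge}
\textup{For odd $N$, the even bracket for which $\{u_1\,{}_\chi\,u_1\}=1$ and $\cV_N$ is central is preserved by all the flows, since $\partial_ku_1\in\cV_N$.}
\end{example}

\section{Drinfeld-Sokolov hierarchies}\label{sec:DS}

\subsection{The hierarchy}
We recall the construction of \cite{DS85}; for the facts about loop algebras see also \cite[Chapters 8 and 14]{Kac90}. Let $G$ be a loop algebra of a simple Lie algebra $\mathfrak g$, twisted by a diagram automorphism of order $r\in\{1,2,3\}$. Let $e_i,f_i,h_i$ $(0\leq i\leq n)$ be its Chevalley generators, $\alpha_i$ its simple roots, $a_i$ its Kac labels, and $h=\sum_ia_i$. We number the vertices so that \emph{the marked one is $0$}.

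The principal grading $G=\bigoplus G_j$ gives degree $1$ to every $e_i$. A second grading $G=\bigoplus G^j$ gives degree $1$ to $e_0$ and degree $0$ to the other $e_i$. The algebra $G$ is a Lie algebra over $\C[\zeta^{\pm1}]$, where $\zeta$ has degree $rh$ in the first grading and degree $d=ra_0$ in the second. Note that $d=1$ exactly when $G$ is untwisted and the marked vertex is special.

For $z\neq0$ the quotient $\q=G/(\zeta-z)G$ is isomorphic to $\mathfrak g$, and it has $nrh$ roots. Put $e=\sum_{i\neq0}e_i$ and $\Lambda=e+e_0$. The image of $\Lambda$ in $\q$ is regular semisimple. The centralizer of $\Lambda$ in $G_{>0}$ maps onto a Cartan subalgebra of $\q$. We choose a basis $\Lambda_k\in G_k$ of this centralizer containing $\Lambda_1=\Lambda$ and $\zeta\Lambda$.

Let $\mathfrak b=G^0\cap G_{\leq0}$ and $\mathfrak n=G^0\cap G_{<0}$, and let $E$ be a graded complement to $[e,\mathfrak n]$ in $\mathfrak b$. Then $\dim E=n$. The algebra $\cP$ is generated by the coordinates of $u\in E$, and the Lax operator is $\mathcal L=\partial+\Lambda+u$. Each $\Lambda_k$ extends to a resolvent $\mathcal R_k$, commuting with $\mathcal L$, by adding terms of lower principal degree which vanish at $u=0$. The flows are
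\[
\partial_k\mathcal L=[B_k,\mathcal L],\qquad B_k\equiv\mathcal R_k^{\geq0}\pmod{\mathfrak n\otimes\cP}.
\]
For each $z\neq0$ we get a Lax pair with $A=-\Lambda-u$, whose constant parts are $-\Lambda$ and $\Lambda_k$. In this section we write $M^{(j)}$ for the component in $G^j$, to avoid confusion with constant parts.

Let $\pr$ be the projection of $\mathfrak b$ onto $E$ along the gauge directions $[\mathfrak n,\partial+e+u]$. The flows are Hamiltonian for the W-algebra bracket $P_0$, defined as follows. If $Y\in G^0\otimes\cA$ and $[Y,\partial+e+u]$ has values in $\mathfrak b$, then $P_0$ sends the covector $(\,\cdot\,|Y)$ to $\pr[Y,\partial+e+u]$. In particular it sends $(\,\cdot\,|\mathcal R_k^{(0)})$ to $\partial_ku$.

Write a section of $\q$ as $M=\sum_{j=0}^{d-1}M^{(j)}$, and let $S=\zeta^{-1}M^{(d-1)}$, which has values in $G^{-1}$. Then $M$ is horizontal if and only if
\begin{equation}\label{eq:hor}
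[M^{(0)},\partial+e+u]=z[e_0,S],\qquad [M^{(j)},\partial+e+u]=[e_0,M^{(j-1)}]\quad(0<j<d).
\end{equation}
We have $\xi(M)=-(\,\cdot\,|M^{(0)})$, and therefore
\begin{equation}\label{eq:PhiDS}
\Phi_{P_0}(M)=-z\pr[e_0,S].
\end{equation}
When $d=1$ the flows are also Hamiltonian for the first bracket of \cite{DS85}, which sends $\xi(M)$ to $\pm\pr[e_0,S]$ and so has multiplier $\pm z^{-1}$.

\begin{lem}\label{lem:DSreg}
Condition \textup{(D)} holds with $E_0=0$, and the above Lax pairs form a complete family which is regular for $P_0$.
\end{lem}
\begin{proof}
Conditions (R1) and (R3) are clear. Let $M$ be a root vector with $\Phi_{P_0}^0(M)=0$. Then $(\lambda_\alpha+\ad e)M^{(0)}\in(\lambda_\alpha+\ad e)\mathfrak n$, so $M^{(0)}\in\mathfrak n$. Hence the component of $M$ of principal degree $0$ modulo $rh$ vanishes. Since $[\Lambda,M]=-\lambda_\alpha M$, each component determines the next one, and $M=0$. Thus $\Phi^0_{P_0}$ is injective on root spaces.

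Rescaling by $p$ in the principal grading identifies the quotient at $z=p^{rh}$ with the quotient at $z=1$. So for each root $\beta$ of the latter and each $\mu\neq0$ we obtain from \eqref{eq:eigen} a joint eigenvector of the $\ell_k^0(\mu)$, with $c_{\beta,k}=\beta(\Lambda_k)(-\beta(\Lambda))^{-k}$. This number is nonzero for $\Lambda_k=\zeta\Lambda$. If $c_\beta=c_{\beta'}$, then $\beta'(\Lambda_k)=p^k\beta(\Lambda_k)$ for some $p$ and all $k$, and comparing $\Lambda$ with $\zeta\Lambda$ gives $p^{rh}=1$. Each sequence thus comes from at most $rh$ roots, so there are at least $n=\dim E$ distinct sequences. Consequently there are exactly $n$, with one-dimensional eigenspaces.
\end{proof}

\subsection{Classification}
\begin{lem}\label{lem:gauge}
At $u=0$ there is a $G^{-1}$-valued function $S(x)$ with $[S,\partial+e]=0$ and $\pr[e_0,S]\neq0$.
\end{lem}
\begin{proof}
Let $\varrho\in G_0$ satisfy $\alpha_i(\varrho)=1$ for $i\neq0$. Since $\sum_ia_i\alpha_i=0$ on $G_0$, we have $\alpha_0(\varrho)<0$. The expression $t(Y)=(e|Y)-\partial(\varrho|Y)$ vanishes on $[\mathfrak n,\partial+e]$. If $[S,\partial+e]=0$, then $\partial(e_0|S)=([e,e_0]|S)$, and so
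\[
t([e_0,S])=(1-\alpha_0(\varrho))\,\partial(e_0|S).
\]
This is nonzero for the solution $S=[f_i,f_0]+x\,\alpha_0(h_i)f_0$, where $i$ is a vertex adjacent to $0$.
\end{proof}

\begin{thm}\label{thm:DS}
If $d>1$, every invariant local bracket is a multiple of $P_0$. If $d=1$, it is a linear combination of $P_0$ and the first bracket.
\end{thm}
\begin{proof}
By Proposition \ref{prop:zero} and Lemma \ref{lem:DSreg}, an invariant bracket $P$ is determined by its multiplier. Using the principal grading as in Proposition \ref{prop:mult}, we may assume that the multiplier is $z^j$ with $j\in\mathbb Z$. The identity $\Phi_P=z^j\Phi_{P_0}$ then holds for an indeterminate $z$.

Apply it to the horizontal section $\mathcal R_1$, for which $M^{(0)}=\sum_s(\zeta^s\mathcal R_1)^{(0)}z^{-s}$. The terms with $s<0$ have negative principal degree, so they lie in $\mathfrak n$ and do not contribute to $\xi(M)$. Hence $P\xi(M)$ contains no positive powers of $z$. But the coefficient of $z^0$ in $P_0\xi(M)$ is $-\partial_1u\neq0$. Therefore $j\leq0$.

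Suppose that $j<0$. The system \eqref{eq:hor} is polynomial in $z$, and so is $\Phi_P$. By \eqref{eq:PhiDS},
\[
z^{-j-1}P\xi(M)=-\pr[e_0,S]
\]
for all solutions of \eqref{eq:hor}, including those with $z=0$. Take $z=0$ and $u=0$, let $S$ be as in Lemma \ref{lem:gauge}, and let $M=M^{(d-1)}=\zeta S$. This is a solution, and the right side is nonzero. The left side vanishes if $j\leq-2$. It also vanishes if $d>1$, since then $M^{(0)}=0$. Thus $j=-1$ and $d=1$.
\end{proof}

\section{The Manin-Radul hierarchy}\label{sec:MR}

Let $\cW_\infty$ be the differential algebra freely generated by the coefficients of \eqref{eq:K}, with no constraint. It is also freely generated by $u_1,v_2,v_3,\dots$, where $v_2=u_2$. The flows \eqref{eq:MR} define evolutionary derivations, and each $\partial_k$ commutes with all the $\partial_l$ and $d_l$ \cite{MR85}. They kill $w=Du_1+2u_2$, the coefficient of $D^0$ in $K^2$, so they act on $\cM=\cW_\infty/(w)$. As in Section \ref{sec:GD}, the subalgebra $\cV_\infty$ consists of the elements invariant under $K\mapsto e^{-f}Ke^f$, and it is preserved by the flows. It embeds in $\cM$, which is freely generated by $u_1,v_3,v_4,\dots$.

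The parity of a functional means the parity of its density. We adjoin test indeterminates of both parities as needed; the skew-symmetry and the Jacobi identity for a $\chi$-bracket are then equivalent to the same properties of the induced bracket of functionals.

\subsection{Two even brackets}
The gradient of a functional $h$ is an operator $X$, of the same parity as $h$, such that $V(h)=\Tr(V(K)X)$ for every evolutionary derivation $V$. It is defined modulo operators of order at most $-2$. If $h$ is a functional on $\cV_\infty$, then $\Tr([f,K]X)=0$ for all $f$, that is,
\begin{equation}\label{eq:resKX}
\Res[K,X]=0 .
\end{equation}
Let $\sigma(X)=(-1)^{p(X)}KXK$. One checks at once that
\begin{equation}\label{eq:sigma}
\begin{gathered}
[K,\sigma X]=-\sigma[K,X],\qquad\Tr(\sigma(X)Y)=-\Tr(X\sigma(Y)),\\ \Tr([K,X]Y)=-(-1)^{p(X)}\Tr(X[K,Y]).
\end{gathered}
\end{equation}
We define
\begin{equation}\label{eq:H}
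\begin{aligned}
H_1(X)&=[K,X_-]-[K,X]_-=[K,X]_+-[K,X_+],\\
H_3(X)&=[K,(\sigma X)_-]+\sigma([K,X]_-)=-[K,(\sigma X)_+]-\sigma([K,X]_+).
\end{aligned}
\end{equation}
Fix $c\in\C$ and put $H=H_1+cH_3$.

\begin{lem}\label{lem:H}
Let $h$ be a functional on $\cV_\infty$ with gradient $X$. The formula $V_h(K)=H(X)$ defines an evolutionary derivation of the same parity as $h$. It preserves $\cV_\infty$, and its restriction to $\cV_\infty$ does not depend on the choice of $X$. Moreover, for all operators $X$ and $Y$,
\begin{equation}\label{eq:skew}
\Tr(H(X)Y)=-(-1)^{p(X)p(Y)}\Tr(H(Y)X).
\end{equation}
\end{lem}
\begin{proof}
The first expressions in \eqref{eq:H} and equation \eqref{eq:resKX} show that $H(X)$ has order at most $0$. The second ones show that adding to $X$ an operator of order at most $-2$ changes $H(X)$ by $[K,f]$ for a function $f$. The corresponding derivation kills $\cV_\infty$. All our operations commute with conjugation by $e^f$, so $V_h$ preserves $\cV_\infty$. Finally, \eqref{eq:skew} follows from \eqref{eq:sigma}, from $\Tr(X_-Y)=\Tr(XY_+)$, and from the two forms of \eqref{eq:H}.
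\end{proof}

For $h=\int fv_i$, the element $V_h(v_j)$ is a linear differential expression in $f$ with coefficients in $\cV_\infty$. So $\{h,h'\}=V_h(h')$ comes from a local skew-symmetric even $\chi$-bracket. We write it as $\{\,,\}_1+c\{\,,\}_3$.

\begin{prop}\label{prop:Jacobi}
This bracket satisfies the Jacobi identity for every $c$.
\end{prop}
\begin{proof}
By polarization it is enough to prove that $V\{h,h\}=0$ for odd $h$, where $V=V_h$. The gradient $X$ is odd. Computing $V^2(h)$ in two ways gives $\Tr(V(K)V(X))=0$. Together with \eqref{eq:skew}, this shows that the terms of $V\Tr(H(X)X)$ containing $V(X)$ vanish. We may therefore treat $X$ as a constant.

Let $R(Y)=Y_+-Y_-$, and put
\[
C=KX+XK,\qquad A=X-cKXK,\qquad a=R(A),\qquad\gamma=R(C).
\]
By \eqref{eq:sigma} we have $\{h,h\}=-\Tr(aC)$, and $W=2V(K)$ equals $\gamma-cK\gamma K-[K,a]$. Further, $2V(C)=WX-XW$ and $2V(A)=-c(WXK+KXW)$. Since $R$ is skew-adjoint,
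\[
2V\Tr(aC)=\Tr\Big(W\big([X,a]+c(XK\gamma+\gamma KX)\big)\Big).
\]
We substitute the value of $W$ and use cyclicity, remembering that $K,X,a$ are odd and $\gamma$ is even. The terms containing $a$ twice, once and not at all are, respectively,
\begin{align*}
-\Tr([K,a][X,a])&=\Tr(a^2C),\\
\Tr\big((\gamma-cK\gamma K)[X,a]\big)-c\Tr\big([K,a](XK\gamma+\gamma KX)\big)&=\Tr(aA\gamma+Aa\gamma),\\
c\Tr\big((\gamma-cK\gamma K)(XK\gamma+\gamma KX)\big)&=c\Tr(\gamma^2C).
\end{align*}
Splitting each argument into its two parts, one sees that
\[
\Tr\big(R(x)R(y)z+R(x)yR(z)+xR(y)R(z)\big)=-\Tr(xyz)
\]
for all operators $x,y,z$. Hence
\[
2V\Tr(aC)=-\Tr(A^2C)-\tfrac c3\Tr(C^3).
\]
Now $A^2=X^2-c\big((KX)^2+(XK)^2\big)+c^2(KXK)^2$. In each of $\Tr(X^2C)$ and $\Tr((KXK)^2C)$ the two summands cancel by cyclicity. Also $\Tr(KX)^3=-\Tr(XK)^3$, so that
\[
\Tr\big(((KX)^2+(XK)^2)C\big)=\Tr\big((KX)^2XK+(XK)^2KX\big)=\tfrac13\Tr(C^3).
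\]
Thus $\Tr(A^2C)=-\frac c3\Tr(C^3)$, and $V\{h,h\}=0$.
\end{proof}

\begin{thm}\label{thm:MRbi}
The brackets $\{\,,\}_1$ and $\{\,,\}_3$ are compatible even SUSY PVA brackets on $\cV_\infty$. We have $\partial_k=\{h_k,\cdot\,\}_1=\{h_{k-1},\cdot\,\}_3$ for all $k\geq1$, and the $h_k$ are in involution for both brackets.
\end{thm}
\begin{proof}
The first claim follows from Lemma \ref{lem:H} and Proposition \ref{prop:Jacobi}. By cyclicity, the gradient of $h_k$ is $K^{2k}$. It commutes with $K$, so
\[
H_1(K^{2k})=[K,(K^{2k})_-]=\partial_kK=H_3(K^{2k-2}).
\]
Finally, $\partial_kh_l$ is the trace of a commutator.
\end{proof}

\subsection{Conserved functionals}
\begin{thm}\label{thm:MRcons}
The functionals on $\cM$ conserved by $\partial_2$ are spanned by $\int1$, $\int u_1$ and $h_k$, $k\geq1$.
\end{thm}
\begin{proof}
These functionals are conserved. For $\int u_1$, note that $\partial_2u_1=\pm D\Res K^4$. The linear part of $h_k$ is $\int u_{2k+2}$, and $\int u_2=0$. Give $D$ weight $1$ and $u_i$ weight $i$. It suffices to show that a nonconstant conserved functional, homogeneous for the weight, has a nonzero linear part, and that this part is not $\int u_{2j+1}$ with $j\geq1$.

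We have $(K^4)_+=\partial^2+B+(\text{terms of higher degree})$, where
\[
B=2(Du_2)D+2Du_3+4u_4 ,
\]
and the linear part of $\partial_2u_i$ is $\partial^2u_i+2\partial u_{i+2}$ for $i\geq2$. The linearized flow therefore multiplies the wave
\[
u_{2i}=q^{i-1}\varepsilon,\qquad u_{2i+1}=q^{i-1}\eta\quad(i\geq1),\qquad u_1=-2\lambda^{-1}D\varepsilon
\]
by $\lambda^2+2\lambda q$. Here $\varepsilon$ and $\eta$ are an even and an odd function of $(x,\theta)$, both proportional to $e^{\lambda x}$. A functional $\int b$ of degree $d\geq2$ is determined by the values of the polarization of $Db$ on $d$ such waves with $\sum\lambda_i=0$. These values are polynomial in the $q_i$ and rational in the $\lambda_i$. The linearized flow multiplies them by $\sum(\lambda_i^2+2\lambda_iq_i)$, which is not identically zero. So the lowest part of a nonconstant homogeneous conserved functional is linear.

Suppose that it is $\int u_{2j+1}=\Tr(KD^{2j-1})$ with $j\geq1$. We evaluate the quadratic part of the conservation law on two waves with
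\[
\eta_1=\eta_2=0,\qquad\varepsilon_1=e^{\lambda x},\quad\varepsilon_2=e^{-\lambda x},\qquad q_2=q_1+\lambda .
\]
For this pair $\sum(\lambda_i^2+2\lambda_iq_i)=0$, so the quadratic part of the functional does not contribute. What remains is the quadratic part of $\partial_2\Tr(KD^{2j-1})$, namely $\Tr(K_-[D^{2j-1},B])$. Take $K_-=\varepsilon_1(\partial-q_1)^{-1}D$ from the first wave, and $B=\beta D+b$ from the second, where $\beta=2D\varepsilon_2$ and $b=4q_2\varepsilon_2$. Modulo even powers of $D$,
\[
D[D^{2j-1},B]\equiv\big(\partial^j\beta+\beta\partial^j-(Db)\partial^{j-1}\big)D .
\]
The residue of $K_-[D^{2j-1},B]$ is therefore
\[
\varepsilon_1\big((q_1^j+q_2^j)\beta-q_2^{j-1}Db\big)=2(q_1^j-q_2^j)\,\varepsilon_1D\varepsilon_2 .
\]
Exchanging the two waves gives the same contribution, because $\varepsilon_2D\varepsilon_1=-\varepsilon_1D\varepsilon_2$. Since $D(\varepsilon_1D\varepsilon_2)=-\lambda$, the total is $-4\lambda(q_1^j-q_2^j)$. This is not identically zero, a contradiction.
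\end{proof}

\begin{cor}\label{cor:MR}
On $\cM$ and on $\cV_\infty$, there is no odd SUSY PVA bracket for which all the $\partial_k$ are Hamiltonian, and no even SUSY PVA bracket for which all the $\partial_k$ and $d_k$ are Hamiltonian.
\end{cor}
\begin{proof}
Taking variational derivatives shows that the map from functionals on $\cV_\infty$ to functionals on $\cM$ has kernel $\C\int v_2$, which is even. So on either algebra, an odd functional conserved by $\partial_2$ is a multiple of $\int u_1$.

Suppose that $\partial_2$ is Hamiltonian, and let $h$ be an odd functional whose Hamiltonian derivation commutes with $\partial_2$. Then $\partial_2h$ is an odd Casimir, so it is conserved by $\partial_2$ and is a multiple of $\int u_1$. As $\partial_2$ raises the weight by $4$, it is zero. Hence $h$ is itself a multiple of $\int u_1$, and such derivations span at most a line.

For an odd bracket the Hamiltonians of the $\partial_k$ would be odd, and for an even bracket those of the $d_k$ would be odd. But both families are linearly independent. Indeed, their members have distinct weights, and the linear parts of $\partial_kv_2$ and $d_kv_2=D\Res K^{2k-1}$ contain nonzero multiples of $\partial u_{2k}$ and $Du_{2k}$, respectively.
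\end{proof}

\end{document}
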